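\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\bd}{d\hspace{-0.9ex}\vphantom{1}^{-}\!}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The weak coupling limit for the random Schr\"odinger equation:
Ergodic potentials and all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Schr\"odinger equation with a static, stationary and ergodic potential of size $\eps\ll1$, at times of order $\eps^{-2}$. For Gaussian potentials, we show that homogenization holds for all slowly varying initial conditions if and only if the effective potential is finite. The result is valid in every dimension and on every time interval, with no other condition on the covariance. Gaussianity may be dropped if the potential is the divergence of a stationary field with a finite moment of order $m>4$. No mixing is needed, and in dimensions $d\ge4$ the statement is false for every $m<4$. Under the same hypothesis we identify, for all times, the weak limit of the averaged wave function in the kinetic regime. These results rest on analyticity in the length of the wave vector and use no diagrams. A separate argument gives pointwise convergence in the kinetic regime, for all times, for Gaussian potentials of the Schoenberg class.
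\end{abstract}

\section{Introduction}

This paper concerns the Schr\"odinger equation with a weak static random potential,
\begin{equation}\label{eq}
i\frac{\partial\psi}{\partial t}+\frac12\Delta\psi-\eps V(x)\psi=0,\qquad
\psi(0,x)=\psi_\delta(x):=\delta^{d/2}\psi_0(\delta x),\qquad x\in\R^d,
\end{equation}
in any dimension $d\ge1$. The field $V$ is real, centered and stationary, with covariance
\[
R(x)=\E[V(0)V(x)]=\int_{\R^d}e^{ip\cdot x}\mu(dp).
\]
When $\mu$ has a density we write $\mu(dp)=\hat R(p)\bd p$, where $\bd p=dp/(2\pi)^d$. The potential varies on the scale one, and the initial condition on the scale $1/\delta$. With $\hat\psi(t,\xi)=\int e^{-i\xi\cdot x}\psi(t,x)dx$, the effect of the potential at times of order $\eps^{-2}$ is recorded by the compensated wave function
\[
\hat\zeta_{\eps,\delta}(t,\xi)=\delta^{d/2}\,\hat\psi\Big(\frac t{\eps^2},\delta\xi\Big)\exp\Big\{\frac{i\delta^2|\xi|^2t}{2\eps^2}\Big\},
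\]
which equals $\hat\psi_0(\xi)$ when $V=0$. The size of this effect is governed by the effective potential
\begin{equation}\label{Rstar}
R_*=\int_{\R^d}\frac{\mu(dp)}{|p|^2}.
\end{equation}

\subsubsection*{The kinetic regime}

Let $\delta=1$. For Gaussian potentials with rapidly decaying correlations, the linear Boltzmann equation was derived by Spohn \cite{Spohn} for short kinetic times, and by Erd\H os and Yau \cite{EY} for all kinetic times. Longer time scales are reached in \cite{ESY,Her} and, on the lattice, in \cite{BDH}.

Chen, Komorowski and Ryzhik \cite{CKR} allowed slowly decaying correlations. They considered Gaussian potentials in $d\ge3$ whose power spectrum has the Schoenberg form
\begin{equation}\label{schoen}
\hat R(p)=\int_0^\infty e^{-\la^2|p|^2/2}\,\varsigma(d\la),
\end{equation}
where $\varsigma$ has a density comparable to $\la^{-\gamma}1_{\{\la>1\}}$. When $R_*<\infty$, they found the pointwise limit of $\E\hat\zeta_{\eps,1}(t,\xi)$ for $t$ below a small constant $t_0$. Duerinckx and Shirley \cite{DS} later gave a spectral derivation of this decay law, also for short times, for Gaussian potentials with $R\in C_c^\infty$.

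\subsubsection*{The homogenization regime}

When $\delta\to0$, the wave function itself is expected to have a deterministic limit. Zhang and Bal \cite{ZB} proved this for all times when $\delta=\eps$, $d\ge3$, and $V$ is Gaussian with a smooth, rapidly decaying covariance. In \cite{CKR} it is proved for $\delta=\eps^\beta$, $\beta>0$, and $t\le t_0$, for the Gaussian potentials just described. Both proofs sum Feynman diagrams.

Time-dependent potentials are treated in \cite{GR}. Meng \cite{Meng} allows non-Gaussian, exponentially mixing potentials, but at a weaker coupling for which the shift by $R_*$ does not appear. For the heat equation with an imaginary potential, Gu and Bal \cite{GB} obtained homogenization for ergodic fields with $R_*<\infty$ by a probabilistic argument. It is natural to ask whether ergodicity and $R_*<\infty$ suffice for \eqref{eq} as well.

\subsection*{The main results}

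The answer is positive for Gaussian potentials and negative in general. For non-Gaussian potentials one more moment condition is enough, and we find its critical exponent when $d\ge4$.

\subsubsection*{The random potential}

We take $V(x)=V(\tau_x\omega)$. Here $(\tau_x)$ is a jointly measurable, measure preserving and ergodic action of $\R^d$ on a standard probability space $(\Omega,\mathcal V,\mathbb P)$, and $V\in L^2(\Omega)$ is real with mean zero. To give \eqref{eq} a meaning, we assume that $H=-\frac12\Delta+\eps V$ is almost surely essentially self-adjoint on $C_c^\infty(\R^d)$. By the Faris--Lavine theorem \cite[Theorem X.38]{RS}, this is automatic when $V$ has moments of all orders, and in particular when $V$ is bounded or Gaussian. The structural hypothesis is
\begin{equation}\label{A}
V=\nabla\cdot F\ \hbox{ for a real stationary field $F$ with $\E|F|^m<\infty$ for some $m>4$.}
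\end{equation}

A representation with $\E|F|^2<\infty$ exists exactly when $R_*<\infty$, and one may then take $F=\nabla\Delta^{-1}V$. If $V$ is Gaussian, so is this $F$. Hence \emph{for a Gaussian potential, \eqref{A} is equivalent to $R_*<\infty$}. In that case ergodicity means only that $\mu$ has no atoms. Hypothesis \eqref{A} also holds for bounded periodic potentials and, in $d\ge3$, for centered Poisson potentials with a bounded, compactly supported profile.

\subsubsection*{The microscopic initial conditions}

Let $R_*<\infty$. For a unit vector $\theta$ and $\Im k>0$, set
\begin{equation}\label{rtheta}
r_\theta(k)=\int\frac{\mu(dp)}{|p|^2/2+k\,\theta\cdot p}
=\frac1k\int\frac{2|p|^{-2}\mu(dp)}{k^{-1}+2\,\theta\cdot p/|p|^2}.
\end{equation}
The last integral is the Cauchy transform of a finite positive measure, in the variable $1/k$. By Fatou's theorem, $r(k\theta):=r_\theta(k+i0)$ exists for almost every $k>0$, and $\Im r\ge0$. We also set $r(0)=r_\theta(0)=2R_*$. If $\mu$ has a density, then $2\Im r(\xi)$ is the total scattering cross-section of the Boltzmann equation.

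\begin{theorem}\label{thm-kin}
Assume \eqref{A}. For every $\psi_0\in L^2(\R^d)$ and every $t\ge0$,
\[
\lim_{\eps\to0}\E\hat\zeta_{\eps,1}(t,\xi)=\hat\psi_0(\xi)e^{ir(\xi)t}\quad\hbox{weakly in }L^2(\R^d).
\]
If $r$ is real almost everywhere, then $\hat\zeta_{\eps,1}(t)$ itself converges to this limit in $L^2(\R^d\times\Omega)$.
\end{theorem}

The second assertion applies whenever $\mu$ is purely atomic, with no Diophantine condition beyond \eqref{A}. In the Schoenberg class the convergence is pointwise, which removes the restriction $t\le t_0$ from \cite[Theorem 1.1]{CKR}.

\begin{theorem}\label{thm-pt}
Let $d\ge3$, and let $V$ be Gaussian with power spectrum \eqref{schoen}, where $\varsigma$ is any positive measure on $(0,\infty)$ for which $R(0)$ and $R_*$ are finite. Let $\psi_0\in\mathcal S(\R^d)$. Then for all $t\ge0$ and all $\xi\in\R^d$,
\[
\lim_{\eps\to0}\E\hat\zeta_{\eps,1}(t,\xi)=\hat\psi_0(\xi)\exp\Big\{-t\int_0^\infty\kappa(s)ds\Big\},\qquad
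\kappa(s)=\int e^{-is(|p|^2/2+\xi\cdot p)}\mu(dp).
\]
\end{theorem}

\subsubsection*{The macroscopic initial conditions: homogenization}

The following is our main theorem.

\begin{theorem}\label{thm-hom}
Let $d\ge1$ and assume \eqref{A}. For every $\psi_0\in L^2(\R^d)$ and every $T>0$,
\begin{equation}\label{hom}
\lim_{\eps,\delta\to0}\ \sup_{0\le t\le T}\E\big\|\hat\zeta_{\eps,\delta}(t,\cdot)-e^{2iR_*t}\hat\psi_0\big\|^2_{L^2(\R^d)}=0,
\end{equation}
with no relation imposed between $\eps$ and $\delta$. In particular, \eqref{hom} holds for every ergodic Gaussian potential with $R_*<\infty$.
\end{theorem}

The phase corresponds to the second order energy shift $-2\eps^2R_*$. It is printed as $-R_*t$ in \cite[Theorem 1.2]{CKR}, but the value $r(0)=2R_*$ is the one found in the computation for $\xi=0$ in Section~3 of that paper.

\subsubsection*{The macroscopic initial conditions: breakdown of homogenization}

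For Gaussian potentials the condition $R_*<\infty$ is also necessary.

\begin{theorem}\label{thm-conv}
Let $V$ be Gaussian with $R_*=\infty$, and let $0\ne\psi_0\in\mathcal S(\R^d)$. There exist $c>0$ and times $t_\eps\to0$ such that, for all small $\eps$ and all $\delta\le\eps$,
\[
\sup_{0\le t\le t_\eps}\E\big\|\hat\zeta_{\eps,\delta}(t,\cdot)-\hat\psi_0\big\|^2_{L^2(\R^d)}\ge c.
\]
\end{theorem}

Thus, for an ergodic Gaussian potential, \eqref{hom} holds with some constant in place of $2R_*$ if and only if $R_*<\infty$. For power law correlations, $t_\eps/\eps^2$ is of the order of the anomalous time scale of \cite[Theorem 1.3]{CKR}. Without Gaussianity, finiteness of $R_*$ is not enough, even for bounded potentials.

\begin{theorem}\label{thm-ex}
Let $d\ge3$ and $2\le m<\min(d,4)$. There is a bounded, continuous, stationary and ergodic potential $V=\nabla\cdot F$, with $\E|F|^m<\infty$, and there are sequences $\eps_n\to0$ and $E_n\to+\infty$, such that for all $\psi_0\in L^2(\R^d)$ and $T>0$,
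\[
\lim_{n\to\infty}\ \sup_{0\le t\le T}\E\big\|\hat\zeta_{\eps_n,\eps_n^2}(t,\cdot)-e^{iE_nt}\hat\psi_0\big\|^2_{L^2(\R^d)}=0.
\]
\end{theorem}

So four is the critical exponent in \eqref{A} when $d\ge4$. We do not settle the endpoint $m=4$, or the best exponent for non-Gaussian potentials in $d\le3$. We obtain no rates of convergence, and we do not know whether the convergence of the average in Theorem~\ref{thm-kin} is strong for every Gaussian potential.

The difficulty in Theorems~\ref{thm-kin} and~\ref{thm-hom} lies in the range $\delta\gg\eps$. There the resonances $|p|^2/2+\xi\cdot p=0$ matter, and $\mu$ has no regularity with which to integrate across them. We avoid them as follows. At the wave vector $\xi=k\theta$, the dynamics is generated by an operator $A+k\,\theta\cdot P$ on $L^2(\Omega)$, where $P$ generates the translations. Adding a small penalization to the potential makes $A$ nonnegative. Then $A/k+\theta\cdot P$ is dissipative for $\Im k>0$, so the averaged resolvent is a \emph{bounded} holomorphic function of $k$ in a quadrant. For non-real $k$ the problem is elliptic, and its limit follows from weak compactness as in \cite{PV}. The boundary values on the real axis then converge too.

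The idea of computing at complex momenta and returning to the real axis by function theory comes from the spectral theory of slowly decaying potentials. See in particular Denisov's work on potentials in divergence form and on hyperbolic pencils \cite{Den1,Den2}. We have not found it used for weak coupling limits.

Section~\ref{sec2} treats the penalized problem. In Section~\ref{sec3} we remove the penalization and prove Theorems~\ref{thm-kin}--\ref{thm-hom}. Theorems~\ref{thm-conv} and~\ref{thm-ex} are proved in Section~\ref{sec4}, and an auxiliary heat kernel estimate in Section~\ref{sec5}.

\section{A spectral formula for the averaged wave function}\label{sec2}

In this section we assume \eqref{A}. We write $\|\cdot\|$ for the norm of $L^2(\R^d\times\Omega)$ and $\|\cdot\|_s$ for that of $L^s(\Omega)$. Inner products are antilinear in the first argument.

\subsection{The penalized operator}

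Let $q=m/(m-4)$. For $K\ge1$, define the stationary fields
\[
W=(8q|F|^2-K)_+,\qquad U=K+W.
\]
Then $U\ge8q|F|^2$, and $\|W\|_{m/2}\to0$ as $K\to\infty$. After an integration by parts, the quadratic form of $H+\eps^2U$ on $C_c^\infty(\R^d)$ is
\[
h[f]=\int_{\R^d}\Big(\frac12|\nabla f|^2-2\eps\Re(\bar f\,F\cdot\nabla f)+\eps^2U|f|^2\Big)dx.
\]
The middle term is controlled by the other two:
\begin{equation}\label{cross}
2\eps|f||F||\nabla f|\le\frac14|\nabla f|^2+\frac12\eps^2U|f|^2.
\end{equation}
Hence $h$ is closed and nonnegative on $\{f\in H^1(\R^d):U^{1/2}f\in L^2\}$, with $C_c^\infty$ as a core. The associated operator $H_K\ge0$ is the Friedrichs extension of $H+\eps^2U$. We regard $H$ and $H_K$ as operators on $L^2(\R^d\times\Omega)$, and set
\[
G(t)=e^{-itH/\eps^2},\qquad G_K(t)=e^{-itH_K/\eps^2},\qquad G_0(t)=e^{it\Delta/(2\eps^2)}.
\]

\subsection{The fibration}

We use the stationary Floquet--Bloch transform, as in \cite{DS}. Define commuting self-adjoint operators $P=(P_1,\dots,P_d)$ on $L^2(\Omega)$ by $u\circ\tau_x=e^{ix\cdot P}u$. Write $\nabla=iP$, and let $H^1(\Omega)$ be its domain. The spectral measure of $P$ at $V$ is $\mu$. By ergodicity, the kernel of $P$ consists of the constants. The map
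\[
f\mapsto\int_{\R^d}e^{-i\xi\cdot x}f(x,\tau_{-x}\omega)\,dx
\]
is unitary from $L^2(\R^d\times\Omega)$ onto $L^2(\R^d,\bd\xi;L^2(\Omega))$. It turns $-i\nabla_x$ into $\xi+P$, and multiplication by a stationary field into multiplication by the corresponding random variable. It sends a deterministic $\psi$ to $\hat\psi(\xi)1$.

On $\mathcal Q=\{u\in H^1(\Omega):U^{1/2}u\in L^2(\Omega)\}$, consider the form
\[
a[v,u]=\frac12\ip{\nabla v}{\nabla u}-\eps\ip{Fv}{\nabla u}-\eps\ip{\nabla v}{Fu}+\eps^2\ip{U^{1/2}v}{U^{1/2}u}.
\]
By \eqref{cross}, it is closed and
\begin{equation}\label{coer}
a[u,u]\ge\frac14\|\nabla u\|_2^2.
\end{equation}
Let $A\ge0$ be its operator. Since $\Re\ip{Fu}{i\xi u}=0$, the transform turns $H_K$ into the direct integral of the form sums $|\xi|^2/2+A+\xi\cdot P$.

Let $\nu_{\eps,\xi}$ be the spectral measure of $\eps^{-2}(A+\xi\cdot P)$ at the vector $1$. For deterministic $\phi$ and $\psi$, we obtain
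\begin{equation}\label{formula}
\ip{G_0(t)\phi}{G_K(t)\psi}=\int_{\R^d}\overline{\hat\phi(\xi)}\,\hat\psi(\xi)\int_\R e^{-itE}\nu_{\eps,\xi}(dE)\,\bd\xi .
\end{equation}
For $\Im w\le0$, let $\gamma_w$ be the probability measure with Stieltjes transform $(w-z)^{-1}$, $\Im z>0$. It is a Cauchy law, or a point mass if $w$ is real. For $t\ge0$ we have $\int e^{-itE}\gamma_w(dE)=e^{-itw}$.

\begin{proposition}\label{prop}
Fix $K$ and a probability density $g$ on $\R^d$. Let $\eps\to0$ and $\delta\to\delta_0\in\{0,1\}$. Then, in the sense of weak convergence of probability measures,
\[
\int g(\xi)\,\nu_{\eps,\delta\xi}\,d\xi\ \longrightarrow\ \int g(\xi)\,\gamma_{\E U-r(\delta_0\xi)}\,d\xi .
\]
\end{proposition}

\subsection{The proof of Proposition~\ref{prop}}

Fix a unit vector $\theta$, and a point $z$ with $\Re z<0<\Im z$. By \eqref{coer}, $\theta\cdot P$ is infinitesimally form bounded with respect to $A$. The form sums $A+k\,\theta\cdot P$, $k\in\mathbb C$, are therefore a holomorphic family of m-sectorial operators \cite[\S VII.4]{Kato}.

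\subsubsection*{A uniform bound}

Let $k=|k|e^{i\varphi}$ with $0\le\varphi\le\pi/2$, and let $c_z=\min(\Im z,-\Re z)>0$. The number $\ip{u}{\theta\cdot Pu}$ is real, so
\begin{multline}\label{key}
-\Im\Big\{e^{-i\varphi}\big(a[u,u]+\delta k\ip{u}{\theta\cdot Pu}-\eps^2z\|u\|_2^2\big)\Big\}\\
=\sin\varphi\;a[u,u]+\eps^2\Im(e^{-i\varphi}z)\|u\|_2^2\ \ge\ \sin\varphi\;a[u,u]+c_z\eps^2\|u\|_2^2 .
\end{multline}
Thus $A+\delta k\,\theta\cdot P-\eps^2z$ and its adjoint are both bounded below by $c_z\eps^2$, and we may define
\[
u_\eps=\eps^2(A+\delta k\,\theta\cdot P-\eps^2z)^{-1}1,\qquad \Phi_\eps(k)=\ip{1}{u_\eps}.
\]
The function $\Phi_\eps$ is holomorphic in the quadrant $\Gamma=\{0<\arg k<\pi/2\}$ and continuous up to its boundary. It satisfies $|\Phi_\eps|\le1/c_z$. For $k>0$, it is the Stieltjes transform of $\nu_{\eps,\delta k\theta}$ at $z$.

\subsubsection*{The limit at a complex wave number}

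\begin{lemma}\label{lem-int}
For each $k\in\Gamma$, we have $\Phi_\eps(k)\to\Phi(k):=(\E U-r_\theta(\delta_0k)-z)^{-1}$.
\end{lemma}

\noindent{\bf Proof.} For all $v\in\mathcal Q$,
\begin{equation}\label{weak}
a[v,u_\eps]+\delta k\ip{v}{\theta\cdot Pu_\eps}-\eps^2z\ip{v}{u_\eps}=\eps^2\ip{v}{1}.
\end{equation}
Take $v=u_\eps$. Since $\sin\varphi>0$, \eqref{key} and \eqref{coer} give $\|u_\eps\|_2\le C$ and $\|\nabla u_\eps\|_2\le C\eps$. Along a subsequence, $u_\eps\rightharpoonup w$ and $\eps^{-1}\nabla u_\eps\rightharpoonup Y$ weakly in $L^2(\Omega)$. As $\nabla w=0$, the limit $w$ is a constant, and $w=\lim\Phi_\eps(k)$. The field $Y$ lies in the closure of the range of $\nabla$. So $Y=iP|P|^{-1}y$ for some $y\in L^2(\Omega)$ of mean zero.

Let $v$ be bounded with a bounded gradient. Then $Fv$, $F\cdot\nabla v$ and $Uv$ belong to $L^2(\Omega)$. Divide \eqref{weak} by $\eps$, pass to the limit, and use $-\ip{\nabla v}{F}=\ip vV$. This gives
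\[
\frac12\ip{|P|v}{y}+\delta_0k\,\ip{v}{\theta\cdot P|P|^{-1}y}=-w\ip vV .
\]
Such $v$ are dense in $H^1(\Omega)$, by truncation and mollification. For $p\neq0$,
\[
\big||p|^2/2+\delta_0k\,\theta\cdot p\big|\ge\tfrac12|p|^2\sin\varphi>0 .
\]
The spectral theorem now yields $y=-w|P|\big(|P|^2/2+\delta_0k\,\theta\cdot P\big)^{-1}V$. Since $iP\cdot F=V$,
\[
\ip FY=-\ip{|P|^{-1}V}{y}=w\,r_\theta(\delta_0k).
\]
Finally, take $v=1$ in \eqref{weak} and divide by $\eps^2$:
\[
-\ip{F}{\eps^{-1}\nabla u_\eps}+\ip U{u_\eps}-z\ip1{u_\eps}=1 .
\]
In the limit, $w(\E U-r_\theta(\delta_0k)-z)=1$. So $w$ does not depend on the subsequence. $\Box$

\subsubsection*{The return to real wave numbers}

The map $k\mapsto k^2$ takes $\Gamma$ onto the upper half-plane, where a bounded holomorphic function is the Poisson integral of its boundary values. The boundary values of $\Phi_\eps$ are bounded in $L^\infty$. By Lemma~\ref{lem-int}, each of their weak-$*$ limit points has $\Phi$ as its Poisson integral, and so equals the boundary value of $\Phi$. Hence, for every $f\in L^1(0,\infty)$,
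\[
\int_0^\infty f(k)\int_\R\frac{\nu_{\eps,\delta k\theta}(dE)}{E-z}\,dk\ \longrightarrow\ \int_0^\infty\frac{f(k)\,dk}{\E U-r(\delta_0k\theta)-z}.
\]
Take $f(k)=g(k\theta)k^{d-1}$ and integrate in $\theta$, using dominated convergence. The Stieltjes transforms of the measures in Proposition~\ref{prop} then converge on the open set $\{\Re z<0<\Im z\}$. Their limit is the Stieltjes transform of the stated probability measure, and weak convergence follows. $\Box$

\section{The finite effective potential regime}\label{sec3}

We first prove Theorems~\ref{thm-kin} and~\ref{thm-hom}. By unitarity and density, we may assume that $\hat\psi_0\in C_c^\infty(\R^d)$.

\subsection*{Removing the penalization}

The field $W$ is small in $L^{m/2}(\Omega)$ but unbounded, so we must show that the wave does not concentrate where $W$ is large. This is the content of the next lemma, which is proved in Section~\ref{sec5}.

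\begin{lemma}\label{lem-heat}
Let $\psi\in\mathcal S(\R^d)$ be deterministic. For all $\eps,\sigma>0$, $K\ge1$ and $t\in\R$,
\begin{align}
\|We^{-\sigma H_K}\psi\|&\le\|W\|_{m/2}\,\|\psi\|,\label{heat1}\\
\|We^{-\sigma H_K}G_K(t)\psi\|&\le(2\pi\sigma)^{-d/4}\,\|W\|_{m/2}\,\sup|\hat\psi| .\label{heat2}
\end{align}
\end{lemma}

We need two more facts. First, $(1-e^{-x})^2\le x$ for $x\geq0$, and $\E V=0$. So for deterministic $\psi$,
\begin{equation}\label{smooth}
\|e^{-\sigma H_K}\psi-\psi\|^2\le\sigma\,\E h[\psi]=\sigma\Big(\frac12\|\nabla\psi\|^2+\eps^2\,\E U\,\|\psi\|^2\Big).
\end{equation}
Second, suppose that $f\in D(H_K)$ and $Wf\in L^2$. Then $Hf=H_Kf-\eps^2(K+W)f$ in the sense of distributions, and $f\in D(H)$ by essential self-adjointness. Let $\Psi(t)$ be a $C^1$ curve in $L^2(\R^d\times\Omega)$ with values in $D(H_K)$. Duhamel's formula gives, for $0\le t\le T$,
\begin{equation}\label{duh}
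\|G(t)\Psi(0)-e^{iKt}\Psi(t)\|\le T\sup_{0\le s\le T}\Big(\|(i\partial_s-\eps^{-2}H_K)\Psi(s)\|+\|W\Psi(s)\|\Big).
\end{equation}

\begin{lemma}\label{lem-rem}
If $\delta\le1$ and $\eps/\delta\to0$, then
\[
\lim_{K\to\infty}\ \limsup_{\eps\to0}\ \sup_{0\le t\le T}\|G(t)\psi_\delta-e^{iKt}G_K(t)\psi_\delta\|=0 .
\]
\end{lemma}

\noindent{\bf Proof.} Let $b>0$ and $\sigma=b/\delta^2$. Apply \eqref{duh} to $\Psi(t)=e^{-\sigma H_K}G_K(t)\psi_\delta$. Since $\sup|\hat\psi_\delta|=\delta^{-d/2}\sup|\hat\psi_0|$, estimates \eqref{heat2} and \eqref{smooth} bound the upper limit in $\eps$ by
\[
\sqrt{2b}\,\|\nabla\psi_0\|+T(2\pi b)^{-d/4}\,\|W\|_{m/2}\sup|\hat\psi_0| .
\]
Let $K\to\infty$, and then $b\to0$. $\Box$

\subsection*{Proof of Theorem~\ref{thm-kin}}

For $\phi\in L^2(\R^d)$, we have $\int\overline{\hat\phi}\;\E\hat\zeta_{\eps,1}(t)\,\bd\xi=\ip{G_0(t)\phi}{G(t)\psi_0}$. The function $\overline{\hat\phi}\hat\psi_0$ is a linear combination of probability densities. By \eqref{formula} and Proposition~\ref{prop} with $\delta=1$,
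\[
\ip{G_0(t)\phi}{e^{iKt}G_K(t)\psi_0}\ \longrightarrow\ e^{-it\E W}\int\overline{\hat\phi(\xi)}\,\hat\psi_0(\xi)e^{ir(\xi)t}\,\bd\xi .
\]
Let $K\to\infty$ and use Lemma~\ref{lem-rem} to get the weak convergence. If $r$ is real, the limit has the same norm in $L^2(\R^d\times\Omega)$ as $\hat\zeta_{\eps,1}(t)$. Expanding the square of their difference gives the second assertion. $\Box$

\subsection*{Proof of Theorem~\ref{thm-hom}}

Normalize $\|\psi_0\|=1$. By Plancherel's identity, we have to show that
\begin{equation}\label{goal}
\sup_{0\le t\le T}\|G(t)\psi_\delta-e^{2iR_*t}G_0(t)\psi_\delta\|\to0 .
\end{equation}
Set
\[
c_K=\E U-2R_*,\qquad\bar\psi(t)=e^{-ic_Kt}G_0(t)\psi_\delta,\qquad
\bar\nu=\int|\hat\psi_0(\xi)|^2\,\nu_{\eps,\delta\xi}\,\bd\xi .
\]
Since $K-c_K=2R_*-\E W$, we have
\begin{equation}\label{phase}
\|e^{iKt}\bar\psi(t)-e^{2iR_*t}G_0(t)\psi_\delta\|\le T\,\E W .
\end{equation}
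By Proposition~\ref{prop} with $\delta_0=0$, the measure $\bar\nu$ converges weakly to the point mass at $c_K$. It suffices to prove \eqref{goal} along sequences of the following two kinds.

\subsubsection*{The case $\eps/\delta\to0$}

By the fibration,
\[
\|G_K(t)\psi_\delta-\bar\psi(t)\|^2=\int|e^{-itE}-e^{-itc_K}|^2\,\bar\nu(dE)\to0,
\]
uniformly for $t\le T$. Combine this with Lemma~\ref{lem-rem} and \eqref{phase}, and let $K\to\infty$.

\subsubsection*{The case $\delta\le C\eps$}

Let $b>0$, $\sigma=b/\eps^2$ and $\Psi(t)=e^{-\sigma H_K}\bar\psi(t)$. By the fibration,
\[
\|(i\partial_t-\eps^{-2}H_K)\Psi(t)\|^2\le\int(E-c_K)^2e^{-2bE}\,\bar\nu(dE).
\]
Since $H_K\ge0$, the measure $\nu_{\eps,\delta\xi}$ is supported in $\{E\ge-\delta^2|\xi|^2/(2\eps^2)\}$. Hence $\bar\nu$ is supported in a fixed half-line $[-C',\infty)$. The integrand is bounded and continuous there, and it vanishes at $c_K$. So the integral tends to zero.

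Next, $\|W\Psi(t)\|\le\|W\|_{m/2}$ by \eqref{heat1}, and $\|\Psi(t)-\bar\psi(t)\|^2\le b(C''+\E U)$ by \eqref{smooth}. It follows from \eqref{duh} and \eqref{phase} that the upper limit of the left side of \eqref{goal} is at most
\[
2\sqrt{b(C''+\E U)}+T\|W\|_{m/2}+T\,\E W .
\]
Let $b\to0$, and then $K\to\infty$. $\Box$

\subsection*{Proof of Theorem~\ref{thm-pt}}

This proof does not use Proposition~\ref{prop}. The point is that the Duhamel series has a positive radius of convergence on every polynomial in $V$, and that this radius does not depend on the degree. The series can therefore be restarted, in the spirit of Nelson's theorem on analytic vectors. Bounds of the type \eqref{right} below go back to \cite{Spohn}, and the use of unitarity on subintervals to \cite{EY}.

Fix $\xi$, and set $L=|P|^2/2+\xi\cdot P$ and $V(s)=e^{isL}Ve^{-isL}$. For Gaussian $V$, the operator $L+\eps V$ is essentially self-adjoint and the fibration applies to $H$ itself \cite{DS}. For an interval $I=[s',s'']$, define the unitary operator $D(I)=e^{is''L}e^{-i(s''-s')(L+\eps V)}e^{-is'L}$. Then
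\[
\E\hat\zeta_{\eps,1}(t,\xi)=\hat\psi_0(\xi)\,\ip1{D([0,t/\eps^2])1}.
\]
As in \cite{CKR}, this formula fixes the value at every $\xi$. The group $e^{isL}$ preserves each Wiener chaos. Multiplication by $V$ raises the order by at most one, and has norm at most $C\sqrt{n+1}$ on vectors of order at most $n$. So on vectors of finite order,
\[
D(I)=\sum_{n\ge0}D_n(I),\qquad D_n(I)=(-i\eps)^n\int_{s'<s_1<\dots<s_n<s''}V(s_n)\cdots V(s_1)\,ds .
\]
The hypothesis $R_*<\infty$ means that $\int\la^{2-d}\varsigma(d\la)<\infty$.

\subsubsection*{A bound for arbitrarily ordered times}

By Wick's rule, $\ip1{V(s_{2N})\cdots V(s_1)1}=\sum_\pi\mathcal A_\pi(s)$, where $\pi$ runs over the pairings of $\{1,\dots,2N\}$. Write the pairs as $(l_a,r_a)$, with $l_a<r_a$ and $r_1<\dots<r_N$. Between the vertices $j$ and $j+1$, the value of $P$ is $\sum_{l_a\le j<r_a}p_a$. Therefore
\[
\mathcal A_\pi(s)=\int\exp\Big\{-\frac i2\sum_{a,b}M_{ab}\,p_a\cdot p_b-i\sum_aM_{aa}\,\xi\cdot p_a\Big\}\prod_a\mu(dp_a).
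\]
Here $M_{ab}=s_{\min(r_a,r_b)}-s_{\max(l_a,l_b)}$ if $\max(l_a,l_b)<\min(r_a,r_b)$, and $M_{ab}=0$ otherwise. Insert \eqref{schoen}, and let $\Lambda=\mathrm{diag}(\la_a^2)$. The Gaussian integral has a purely imaginary linear term, and $\Re(\Lambda+iM)^{-1}\ge0$. Hence
\begin{equation}\label{det}
|\mathcal A_\pi(s)|\le\int|\det(\Lambda+iM)|^{-d/2}\prod_a\varsigma(d\la_a).
\end{equation}

Let $N_a$ be the leading $a\times a$ block of $\Lambda+iM$, and let $e_a=\det N_a/\det N_{a-1}$. There is a vector $x\in\mathbb C^a$ with $x_a=1$ and $N_ax=(0,\dots,0,e_a)$. Thus $e_a=x^*N_ax$, and $\Re e_a\ge\la_a^2$. The block $N_a$ does not involve $s_{r_b}$ for $b>a$, and it involves $s_{r_a}$ only through $M_{aa}$. So $e_a-is_{r_a}$ is independent of $s_{r_a},\dots,s_{r_N}$, and
\[
\int_\R|e_a|^{-d/2}ds_{r_a}\le C\la_a^{2-d}.
\]
Integrating in the order $a=N,\dots,1$, we obtain
\begin{equation}\label{right}
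\int_{\R^N}|\mathcal A_\pi(s)|\,ds_{r_1}\cdots ds_{r_N}\le C_0^N,
\end{equation}
for all values of the left times $s_{l_a}$.

\subsubsection*{Restarting the series}

Choose $J$ so that $t_*=t/J$ satisfies $2t_*\le1$ and $4C_0t_*<1$. Divide $[0,t/\eps^2]$ into consecutive intervals $I_1,\dots,I_J$ of equal length. Let
\[
Y=D_{n_{j-1}}(I_{j-1})\cdots D_{n_1}(I_1)1,\qquad n_0=n_1+\dots+n_{j-1},\qquad N=n+n_0,
\]
with $n\ge n_0$. Then $\|D_n(I_j)Y\|_2^2$ is a sum over at most $2^NN!$ pairings. For each of them we integrate the right times using \eqref{right}.

Suppose that $b_1$ and $b_2$ of the $N$ left vertices belong to the two copies of $D_n(I_j)$. Then $b_1+b_2\ge n-n_0$, and the times within each copy are ordered. The left times thus range over a set of volume at most
\[
\eps^{-2N}\frac{t_*^{\,b_1+b_2}}{b_1!\,b_2!}\le\eps^{-2N}\frac{(2t_*)^{n-n_0}}{(n-n_0)!}.
\]
Consequently, uniformly in $\eps$,
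\[
\|D_n(I_j)Y\|_2^2\le C(n_0,t_*)\,(n+n_0)^{2n_0}(4C_0t_*)^n .
\]

Given $\eta>0$, we may therefore choose $N_1,\dots,N_J$ in succession, as large as we like and independent of $\eps$, so that the sums $S_j=\sum_{n\le N_j}D_n(I_j)$ satisfy $\|(D(I_j)-S_j)S_{j-1}\cdots S_11\|_2\le\eta$. By unitarity,
\begin{equation}\label{trunc}
\|D([0,t/\eps^2])1-S_J\cdots S_11\|_2\le J\eta .
\end{equation}

\subsubsection*{Computation of the limit}

The quantity $\ip1{S_J\cdots S_11}$ is a finite sum of terms in which the times are increasing. We treat these terms as in \cite{CKR}. Let $\sigma_j=s_j-s_{j-1}\ge0$, with $s_0=0$. Now $M$ is the Gram matrix of the indicator functions of the intervals $[s_{l_a},s_{r_a}]$. The $a$-th interval contains $(s_{r_a-1},s_{r_a})$, which misses all the earlier intervals. Therefore
\[
2^{N/2}|\det(\Lambda+iM)|\ge\det(\Lambda+M)\ge\prod_a(\la_a^2+\sigma_{r_a}).
\]
Change variables to $\sigma_{r_a}$ and $\eps^2\sigma_{l_a}\in[0,t]$. This absorbs the factor $\eps^{2N}$, and \eqref{det} provides an integrable majorant.

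If $\pi$ is not the pairing $(1,2)(3,4)\cdots$, then some left vertex $l$ satisfies $l_a<l<r_a$ for some $a$. In that case $M_{aa}\ge\sigma_l\to\infty$, so $\det(\Lambda+M)\to\infty$ and the term vanishes in the limit. For the remaining pairing, $\mathcal A_\pi=\prod_a\kappa(\sigma_{2a})$, and in the limit the two times of each pair fall in the same interval $I_j$. Dominated convergence gives
\[
\lim_{\eps\to0}\ip1{S_J\cdots S_11}=\prod_{j=1}^J\ \sum_{n\le N_j/2}\frac1{n!}\Big(-t_*\int_0^\infty\kappa(s)ds\Big)^n .
\]
Since $\eta$ is arbitrary and the $N_j$ may be taken large, \eqref{trunc} completes the proof. $\Box$

\section{The breakdown of homogenization}\label{sec4}

\subsection*{Proof of Theorem~\ref{thm-conv}}

Let $\eta=\eta(\eps)$ be the unique positive solution of
\[
\eta=\eps^2\int\frac{\mu(dp)}{|p|^2/2+\eta},
\]
and set $t_\eps=\eps^2/\eta$. We have $\eta\le\eps\sqrt{R(0)}\to0$, so $R_*=\infty$ implies $t_\eps\to0$. The stationary Gaussian field $\chi=-\eps(|P|^2/2+\eta)^{-1}V$ satisfies
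\[
\eta\,\E\chi^2+\frac12\E|\nabla\chi|^2=-\eps\,\E[V\chi]=\eta .
\]
For $v=e^\chi$, we compute
\[
Hv=-\Big(\eta\chi+\frac12|\nabla\chi|^2\Big)v,\qquad \E[Hv]=\eps\,\E[Ve^\chi]=\eps\,\E[V\chi]\,\E v=-\eta\,\E v .
\]
Gaussian moment bounds give $\|v\|_2\le C$, $\|\nabla v\|_2\le C\sqrt\eta$ and $\|Hv\|_2\le C\eta$. Jensen's inequality gives $\E v\ge1$.

Let $\|\psi_0\|=1$ and $\Theta=v\psi_\delta$. Since $\delta^2\le\eps^2=o(\eta)$, we have $\Theta\in D(H)$ and
\[
\|\Theta\|\le C,\qquad\|H\Theta\|\le C\eta,\qquad\ip{\psi_\delta}{H\Theta}=-\eta\,(\E v+o(1)).
\]
Set $\rho=\sup_{0\le s\le1/\eta}\|e^{-isH}\psi_\delta-\psi_\delta\|$. Integrate the identity
\[
\frac d{ds}\ip{e^{-isH}\psi_\delta}{\Theta}=i\ip{e^{-isH}\psi_\delta}{H\Theta}
\]
over $[0,1/\eta]$. This gives
\[
1-o(1)\le\eta^{-1}|\ip{\psi_\delta}{H\Theta}|\le\rho\big(\|\Theta\|+\eta^{-1}\|H\Theta\|\big)\le C\rho .
\]
On the same time interval, the free evolution changes $\psi_\delta$ by $O(\delta^2/\eta)=o(1)$. The theorem follows. $\Box$

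\subsection*{Proof of Theorem~\ref{thm-ex}}

The potential will be a sum of sparse periodic arrays of wells. Each array is tuned to be nearly resonant at one value of $\eps$. Norms of periodic functions are taken with respect to the normalized measure on a period cell.

\begin{lemma}\label{lem-well}
Let $V_0$ be smooth and $\ell_0\mathbb Z^d$-periodic with mean zero, and let $n\ge1$. There is $E\ge n$ with the following property. For every large multiple $\ell$ of $\ell_0$, there exist $\eps>0$ and smooth $\ell\mathbb Z^d$-periodic functions $V_1=\nabla\cdot F_1$ and $\phi$, such that $|V_1|\le2^{-n}$ and
\[
-\frac12\Delta\phi+\eps(V_0+V_1)\phi=-E\eps^2\phi .
\]
Moreover, $\eps$, $\|V_1\|_2$, $\|F_1\|_m$, $\|\phi-1\|_2$ and $\|\nabla\phi\|_2$ all tend to zero as $\ell\to\infty$.
\end{lemma}

\noindent{\bf Proof.} Constants may depend on $V_0$ and $n$, but not on $\ell$. Choose $\alpha$ with $m<d(\alpha-1)<\min(d,4)$, so that $1<\alpha<2$. Set
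\[
L=\ell^{1/\alpha},\qquad\rho=(L/\ell)^d=L^{-d(\alpha-1)}.
\]
Let $0\le b\le1$ be smooth, supported in $\{|x|<1\}$, and equal to one on $\{|x|<1/2\}$. Let $b_L$ be the $\ell\mathbb Z^d$-periodization of $b(x/L)$. Its mean $\bar b_L$ is comparable to $\rho$. We take
\[
V_1=-g(b_L-\bar b_L),\qquad F_1=\nabla\Delta^{-1}V_1,
\]
with $g\in[0,2^{-n}]$ to be chosen. Then $\|V_1\|_2\to0$. The Sobolev inequality on the torus, with $1/m'=1/m+1/d$, gives
\[
\|F_1\|_m\le C\ell\,\|b_L\|_{m'}\le CL\rho^{1/m}\to0 .
\]

\emph{The choice of $g$.} Write $V_0=\Delta\chi$ with $\chi$ periodic, and set $E=n+2\sup|\nabla\chi|^2$. Fix a real $f_0\in C_c^\infty(\{|x|<1/2\})$ with $\int f_0^2=1$, and let
\[
\eps=2^nL^{-2}\int|\nabla f_0|^2 .
\]
Consider the lowest periodic eigenvalue of $-\frac12\Delta+\eps(V_0+V_1)$. For $g=0$, an integration by parts shows that it is at least $-2\eps^2\sup|\nabla\chi|^2$. For $g=2^{-n}$, the trial function $f_0(x/L)$ shows that it is at most $-2^{-n}\eps(1/2-o(1))$. By continuity, it equals $-E\eps^2$ for some $g$. Let $\phi>0$ be the corresponding eigenfunction, with $\|\phi\|_2=1$. Then $|\Delta\phi|\le C\eps\phi$, and so $\|\nabla\phi\|_2\le C\sqrt\eps$.

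\emph{The eigenfunction is nearly constant.} We have
\[
V_0\phi=\nabla\cdot(\phi\nabla\chi-\chi\nabla\phi)+\chi\Delta\phi,\qquad\bar b_L\le CL^{-2}\le C\eps .
\]
The eigenvalue equation therefore takes the form
\[
-\frac12\Delta\phi=f+\nabla\cdot f_1+f_2,\qquad f=\eps g\,b_L\phi\ge0,\quad\|f_1\|_2\le C\eps,\quad\|f_2\|_2\le C\eps^2 .
\]
Averaging over the torus gives $\|f\|_1\le C\eps^2$. Since $|\Delta\phi|\le CL^{-2}\phi$, Harnack's inequality \cite[Theorem 8.20]{GT} shows that the values of $\phi$ on $\{|x|<L\}$ are comparable to each other. Hence $\|f\|_\infty\le C\eps^2/\rho$, and $\|f\|_s\le C\eps^2\rho^{1/s-1}$ for $s\ge1$.

Let $\bar\phi$ be the mean of $\phi$. For $s>1$ with $1/s\le1/2+2/d$, the Sobolev inequality yields
\[
\|\phi-\bar\phi\|_2\le C\big(\ell^2\|f\|_s+\ell\eps+\ell^2\eps^2\big)\le C\big(L^{2\alpha-4+d(\alpha-1)(1-1/s)}+L^{\alpha-2}\big).
\]
For $d=3,4$, take $s$ close to one. For $d\ge5$, take $1/s=1/2+2/d$, so that the first exponent equals $d(\alpha-1)/2-2$. In both cases the exponents are negative. As $\phi$ is positive and normalized, $\|\phi-1\|_2\to0$. $\Box$

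\medskip

We now apply the lemma repeatedly, starting from the zero potential with period one. At step $n$, the role of $V_0$ is played by $V_1+\dots+V_{n-1}$, and we obtain $\ell_n,\eps_n,E_n,V_n,F_n$ and $\phi_n$. We take $\ell_n$ so large that the five small quantities in the lemma are at most $2^{-n}$, and that
\[
\|V_n\|_2\sup|\phi_j|\le2^{-n}\eps_j\quad\hbox{for all }j<n.
\]

Let $\Omega$ be the projective limit of the tori $\R^d/\ell_n\mathbb Z^d$, with its Haar measure. The translations form a dense subgroup, so they act ergodically. The function $V=\sum V_n$ is continuous on $\Omega$ and has mean zero. Moreover, $V=\nabla\cdot F$ with $F=\sum F_n\in L^m(\Omega)$.

By density, we may take $\psi_0\in\mathcal S(\R^d)$. For $\eps=\eps_n$ and $\delta=\eps_n^2$, set
\[
\Psi(t,x)=e^{iE_nt}\,\phi_n(\tau_x\omega)\,(G_0(t)\psi_\delta)(x).
\]
Then
\[
\|(i\partial_t-\eps^{-2}H)\Psi\|\le\frac{\delta}{\eps^2}\|\nabla\phi_n\|_2\|\nabla\psi_0\|+\frac1\eps\sum_{j>n}\|V_j\phi_n\|_2\|\psi_0\|\le C2^{-n}.
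\]
Also, $\|\Psi(t)-e^{iE_nt}G_0(t)\psi_\delta\|\le2^{-n}\|\psi_0\|$. Duhamel's formula finishes the proof. $\Box$

\section{Proof of Lemma~\ref{lem-heat}}\label{sec5}

Let $B_s$ be a standard Brownian motion in $\R^d$, with expectation $\M$. Suppose that $Q\in L^2_{\rm loc}(\R^d)$ is real and that $-\frac12\Delta+Q\ge0$ on $C_c^\infty$. The semigroup of the Friedrichs extension is then given by the Feynman--Kac formula
\begin{equation}\label{FK}
e^{-\sigma(-\Delta/2+Q)}f(x)=\M\Big[e^{-\int_0^\sigma Q(x+B_s)ds}f(x+B_\sigma)\Big].
\end{equation}
For $Q$ bounded below, see \cite[Section 6]{Simon}. The general case follows by replacing $Q$ with $\max(Q,-n)$, and using monotone convergence both for the integrals and for the forms \cite[Theorem VIII.3.11]{Kato}.

Take $Q=\eps V+\eps^2U$, and define the random variable
\[
Z=\M\,e^{-2\int_0^\sigma Q(B_s)ds}.
\]
Since $U\ge8q|F|^2$, the form of $-\frac12\Delta+2qQ$ is bounded below by
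\[
\int\Big(\frac12|\nabla f|^2-4q\eps|F||f||\nabla f|+16q^2\eps^2|F|^2|f|^2\Big)dx\ge0 .
\]
Its semigroup is thus a contraction. Test it on the indicator function of a cube $\mathcal C$, use \eqref{FK}, and take the expectation. By stationarity,
\[
\E\M\Big[e^{-2q\int_0^\sigma Q(B_s)ds}\,\frac{|\mathcal C\cap(\mathcal C-B_\sigma)|}{|\mathcal C|}\Big]\le1 .
\]
Letting the cube grow and applying Jensen's inequality, we get $\E Z^q\le1$. As $4/m+1/q=1$, H\"older's inequality gives
\begin{equation}\label{WZ}
\E[W^2Z]\le\|W\|_{m/2}^2 .
\end{equation}

Next, \eqref{FK} and the Cauchy--Schwarz inequality show that, for almost every $x$,
\begin{equation}\label{CS}
|e^{-\sigma H_K}f(x)|^2\le Z(\tau_x\omega)\,\M|f(x+B_\sigma)|^2\le(2\pi\sigma)^{-d/2}Z(\tau_x\omega)\|f\|^2_{L^2(\R^d)} .
\end{equation}
For deterministic $f=\psi$, the first inequality and \eqref{WZ} prove \eqref{heat1}.

To prove \eqref{heat2}, fix $\omega$. Let $\mathcal C$ be the unit cube and $S=1_{\mathcal C}We^{-\sigma H_K}G_K(t)$. Since $G_K(t)$ is unitary, \eqref{CS} shows that $S$ is a Hilbert--Schmidt operator on $L^2(\R^d)$, with
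\[
\|S\|_{\rm HS}^2\le(2\pi\sigma)^{-d/2}\int_{\mathcal C}(W^2Z)(\tau_x\omega)\,dx .
\]
Convolution with $\psi$ has operator norm $\sup|\hat\psi|$. Its composition with $S$ has the kernel $(S\psi(\cdot-y))(x)$. Therefore
\[
\int_{\R^d}\|S\psi(\cdot-y)\|^2_{L^2(\R^d)}\,dy\le\sup|\hat\psi|^2\,\|S\|_{\rm HS}^2 .
\]
By stationarity, the expectation of the left side equals $\|We^{-\sigma H_K}G_K(t)\psi\|^2$. Together with \eqref{WZ}, this proves \eqref{heat2}. $\Box$

\end{document}
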